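\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\par\noindent{\bf Proof}\quad}{\hfill\rule{5pt}{9pt}\par\medskip}
\newcommand{\calc}{{\cal C}}
\newcommand{\dom}{\operatorname{dom}}

\title{The Power of Monotone Real Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether real-valued gates help monotone circuits to compute explicit
functions, and show that they help exponentially. We construct a monotone
function in P that has polynomial-size monotone real circuits but requires
monotone Boolean circuits of size $2^{n^{\Omega(1)}}$. Earlier separations
were either nonexplicit or limited to formulas. Our real circuits use
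$O(h)$-bit integers and the Boolean complexity is $2^{\Theta(h)}$, so the
obvious unary simulation is optimal up to a polynomial. We extend the
separation to Boolean circuits that have gates for all slice functions and
$(1-\epsilon)\log n$ negations. In contrast, slice gates simulate every
monotone real \emph{formula} in quasipolynomial size.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper is about the value of long numbers in monotone computation. A
shopkeeper who writes in digits uses far less ink than one who keeps tallies.
But digits have a defect that tallies lack: when the number goes up, a digit
may go down. A device that cannot negate thus seems condemned to keep tallies.
We ask whether it really is.

In a \emph{monotone real circuit}, a model introduced by Pudl\'ak~\cite{pud},
the inputs and the output are Boolean, but each gate may compute any
nondecreasing real function of at most two arguments. Rosenbloom~\cite{ros}
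showed in 1997 that every slice function has a linear-size monotone real
circuit. By counting, the model is therefore exponentially stronger than
Boolean circuits. However, negation is nearly useless for slice
functions~\cite{ber}, so making this example explicit would require a lower
bound for unrestricted circuits. It has remained open whether any explicit
function separates monotone real circuits from monotone Boolean circuits
(see~\cite[Section~1.3]{drmnprv}).

We construct monotone functions $f_h$, on $h^{\Theta(1)}$ variables and
computable in polynomial time, for which
$$
\mbox{the size needed to compute $f_h$ is }
\left\{
\begin{array}{ll}
h^{O(1)} & \mbox{for monotone real circuits on $O(h)$-bit integers,}\\
2^{\Theta(h)} & \mbox{for monotone Boolean circuits.}
\end{array}
\right.
$$
In other words, nothing much better than tallies is available. The real
circuits use only addition, minimum, maximum, constants, and multiplication and
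rounded division by powers of two.

One might suspect that this is Rosenbloom's phenomenon in disguise. It is not:
the lower bound persists when \emph{every} slice function is available as a
gate. For a closely related function the separation persists if we also allow
$(1-\epsilon)\log n$ negations, whereas with $\lceil\log(n+1)\rceil$ negations
all of P has polynomial-size circuits~\cite{fis}. For formulas the suspicion is
largely justified. We show that a monotone real formula with $s$ leaves can be
simulated with slice gates in size $n^{O(\log s)}$.

The closest earlier result is due to de Rezende, Meir, Nordstr\"om, Pitassi,
Robere, and Vinyals~\cite{drmnprv}. They raise the question for both circuits
and formulas, and settle it for formulas: they give explicit functions with
monotone real formulas of size $n\log^{O(1)}n$ whose monotone Boolean formulas
have size $2^{\Omega(n/\log n)}$. From them we take the idea of a pebbling
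argument in which one long number records many equalities. Their lower bound
is a bound on depth, and it does not constrain circuit size. The usual tools
for circuit size, namely approximation~\cite{pud}, bottleneck
counting~\cite{hak-coo}, and lifting~\cite{ggks}, apply to real circuits as
well, and so do not as they stand tell the two models apart. Nor does a single
comparison of long numbers suffice, since monotone weighted threshold functions
have polynomial-size monotone Boolean circuits~\cite{bei-wei}.

\section{Preliminaries}\label{s:prelim}

Logarithms are to base two, and $[m]=\{1,\ldots,m\}$. The \emph{size} of a
circuit is its number of nodes plus its number of wires. Constants are always
allowed. A \emph{monotone Boolean circuit} has AND and OR gates of fan-in two.

A \emph{slice function} with threshold $\theta$ is a Boolean function that is
$0$ on inputs with fewer than $\theta$ ones, is $1$ on inputs with more than
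$\theta$ ones, and is arbitrary on the rest. Such functions are monotone, and
they include AND and OR. A \emph{slice circuit} may use slice functions of any
fan-in as gates; see~\cite{abnpp} for the role of these gates in secret
sharing. We will use Berkowitz's theorem~\cite{ber}: a slice function of $s$
variables that has an unrestricted Boolean circuit of size $S$ has a monotone
Boolean circuit of size $(S+s)^{O(1)}$.

A \emph{rectangle} in $U\times W$ is a set $A\times B$ with $A\subseteq U$ and
$B\subseteq W$. An intersection of rectangles is a rectangle. The
\emph{density} of a subset of a finite set is the fraction of that set that it
occupies. The size $|\rho|$ of a partial assignment $\rho$ is the size of its
domain, $\dom\rho$.

Throughout, $h$ is a sufficiently large integer, and
$$m=h^{12},\qquad \delta=2^{-h^3}.$$
For an integer $0\le a<2^h$, let $a[1],\ldots,a[h]$ be its binary digits, most
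significant first. Let $a^{(i)}$ be the number formed by the first $i$ digits,
with $a^{(0)}=0$.

\section{The Importance of Long Numbers}\label{s:main}

Can a monotone Boolean circuit make do without long numbers? In this section we
answer that question for AND and OR gates. Slice gates and negations are
postponed to Section~\ref{s:general}.

We place two numbers $a_v\le b_v$ at each vertex $v$ of a pyramid. A system of
constraints on their digits says that the inequality is strict at the base,
that it is strict at a vertex whenever it is strict at both children, and that
it is not strict at the apex. This system is contradictory, and a real circuit
can follow the contradiction upward one vertex at a time.

The lower bound has two steps. We first turn a Boolean circuit into an ordered
list of rectangles that locates a violated constraint. We then show that such a
list must be long. The reason is that in a large rectangle one can almost
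always lower $a_v$ while leaving everything else alone, and so a large
rectangle cannot vouch for the equality $a_v=b_v$.

Several of the ingredients have a history. Treating rectangles as the variables
of a monotone function goes back to Razborov~\cite{raz}. Our ``cores'' are the
blockwise-dense sets of~\cite{glmwz}. The use of pointers into tables, and of
discarding a few inputs at each gate, follows the lifting theorems
of~\cite{ggks,lmmpz}. Ordered lists of rectangles were studied
in~\cite{pss,gkpw} as a communication analogue of ${\rm P}^{\rm NP}$, and our
first step resembles ${\rm P}^{\rm NP}$ witnessing in bounded
arithmetic~\cite{bus}. The disjoint detours in a pyramid come from Cook's
pebbling argument~\cite{coo}.

We begin with the folklore simulation by tallies, which is the bound that we
will match.

\begin{lemma}\label{l:unary}
Suppose $f$ has a monotone real circuit of size $S$ in which each node takes at
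most $M$ values on Boolean inputs. Then $f$ has a monotone Boolean circuit of
size $O(SM^2)$.
\end{lemma}

\begin{proof}
For each node $G$ and each of its values $c$, we compute the bit $[G\ge c]$. If
$G=\psi(G_1,G_2)$, this bit is the OR, over the values $c_1$ of $G_1$, of
$[G_1\ge c_1]\wedge[G_2\ge c_2]$. Here $c_2$ is the least value of $G_2$ with
$\psi(c_1,c_2)\ge c$, and the term is omitted if there is no such value.
\end{proof}

We now give the construction. The \emph{pyramid} has vertex set
$V=\{(p,s)\in\mathbb{Z}^2 \mid p,s\ge0,\ p+s\le h\}$. Its apex is $o=(0,0)$,
and its base consists of the vertices with $p+s=h$. A vertex $v=(p,s)$ outside
the base has children $v'=(p+1,s)$ and $v''=(p,s+1)$. Note that $|V|\le h^2$.

Let $U$ be the set of all $u=(x_v,a_v)_{v\in V}$ with $x_v\in[m]$ and
$a_v\in\{0,\ldots,2^h-2\}$. Let $W$ be the set of all tables
$w=(b_{v,x})_{v\in V,\,x\in[m]}$ with entries in $\{0,\ldots,2^h-1\}$. A pair
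$(u,w)$ determines the numbers $a_v$ and $b_v=b_{v,x_v}$. A \emph{test} is a
comparison of one digit of $a_v$ with the same digit of $b_v$. The set $\calc$
of \emph{constraints} consists of the following disjunctions of tests, for all
$i,i'\in[h]$:
$$
\begin{array}{lll}
{\rm Order}(v,i): & a_v[i]\le b_v[i]\ \vee\ \bigvee_{j<i}a_v[j]<b_v[j]
  & \mbox{for all $v$,}\\[3pt]
{\rm Base}(v): & \bigvee_{j\le h}a_v[j]<b_v[j]
  & \mbox{for $v$ in the base,}\\[3pt]
{\rm Step}(v,i,i'): & a_{v'}[i]\ge b_{v'}[i]\ \vee\ a_{v''}[i']\ge b_{v''}[i']
  \ \vee\ \bigvee_{j\le h}a_v[j]<b_v[j] & \mbox{for all other $v$,}\\[3pt]
{\rm Apex}(i): & a_o[i]\ge b_o[i].
\end{array}
$$
There are at most $h^5$ constraints, and each has at most $h+2$ tests.

A \emph{row} is a pair $(u,\xi)$ with $u\in U$ and $\xi\in[m]^{\calc}$. A
\emph{column} is a pair $(w,\eta)$, where $w\in W$ and
$\eta=(\eta_{C,y})_{C\in\calc,\,y\in[m]}$ is a table whose entry $\eta_{C,y}$
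is one of the tests of $C$.

Our function has a variable $z(C,y,t,x,E,F)$ whenever $C\in\calc$,
$x,y\in[m]$, $t$ is a test of $C$, and $E,F\subseteq\{0,1\}$ are such that $t$
is false on every pair of digits in $E\times F$. Thus the number $n_h$ of
variables satisfies $h\le n_h\le16h^{31}$. Rows and columns are read as
assignments to these variables. If $t$ concerns digit $i$ at vertex $v$, then
$$
\begin{array}{lll}
\mbox{on a row,} & z(C,y,t,x,E,F)=1 & \iff\ \xi_C=y,\ x_v=x,\mbox{ and }a_v[i]\in E;\\[2pt]
\mbox{on a column,} & z(C,y,t,x,E,F)=0 & \iff\ \eta_{C,y}=t\mbox{ and }b_{v,x}[i]\in F.
\end{array}
$$

\begin{lemma}\label{l:upper}
One can construct in time $h^{O(1)}$ a monotone real circuit that accepts all
rows and rejects all columns. On every Boolean input, all of its nodes carry
integers of $O(h)$ bits.
\end{lemma}

\begin{proof}
Let $p$ be a function of the row and $q$ a function of the column. We say that a
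gate \emph{has bounds} $(p,q)$ if it is at least $p$ on rows and at most $q$ on
columns. We also use this phrase under conditions. A condition on the row
restricts only the first inequality, and a condition on the column restricts
only the second. We need two operations.

\medskip\noindent{\bf Selection.}
Fix $C\in\calc$ and some conditions. Suppose that for each $y\in[m]$ and each
test $t$ of $C$, a gate $T_{y,t}$ has bounds $(p,q)$ under the additional
conditions $\xi_C=y$ and $\eta_{C,y}=t$. Then $\max_y\min_tT_{y,t}$ has bounds
$(p,q)$ without the additional conditions. To see this, take $y=\xi_C$ on a
row, and take $t=\eta_{C,y}$ for each $y$ on a column.

\medskip\noindent{\bf Elimination.}
Fix a vertex $c$ and some conditions, and let $p$ and $q$ be integer valued.
Suppose that we have the following gates, for all $x\in[m]$ and $i\in[h]$:
\begin{itemize}
\item $G$, with bounds $(p,q)$;
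\item $H_{c,x}$, with bounds $(a_c,\,b_{c,x}-1)$ under the additional condition
$x_c=x$;
\item $J_{x,i}$, with bounds $(p,\,q-1)$ under the additional conditions
$x_c=x$, $a_c[i]=0$, and $b_{c,x}[i]=1$.
\end{itemize}
Put $D_{x,i}=\min(G+1,\max(G,J_{x,i}+1))$. Checking the two values of each digit
shows that, under the condition $x_c=x$, this gate has bounds
$(p+1-a_c[i],\ q+1-b_{c,x}[i])$. So under the same condition
$$
K_x=G+H_{c,x}-(2^h-1)+\sum_{i=1}^h2^{h-i}D_{x,i}
$$
has bounds $(2^hp,\ 2^hq-1)$. Hence $\max_x\lfloor K_x/2^h\rfloor$ has bounds
$(p,\,q-1)$, with no additional conditions.

\medskip
Now fix $v$ and $x$, impose the condition $x_v=x$, and write $a=a_v$ and
$b=b_{v,x}$. We first build gates $G_0=0,G_1,\ldots,G_h$ such that $G_i$ has
bounds $(a^{(i)},b^{(i)})$.

Let $t$ be the test $a_v[j]<b_v[j]$ of some constraint $C$, and suppose that
$G_{j-1}$ has been built. Under the conditions $\xi_C=y$ and $\eta_{C,y}=t$,
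the sum
$$L=z(C,y,t,x,\{1\},\{0,1\})+z(C,y,t,x,\{0,1\},\{0\})$$
equals $a[j]+1$ on rows and $b[j]$ on columns. For $i\ge j$ we have
$2^{i-j}(a^{(j)}+1)-1\ge a^{(i)}$ and $2^{i-j}b^{(j)}\le b^{(i)}$. Thus, under
these conditions,
\begin{equation}\label{e:strict}
2^{i-j}(2G_{j-1}+L)-1\quad\mbox{has bounds}\quad(a^{(i)},\ b^{(i)}-1).
\end{equation}
To obtain $G_i$, apply selection to $C={\rm Order}(v,i)$. For its strict tests
use~(\ref{e:strict}). For its test $t=(a_v[i]\le b_v[i])$ use
$2G_{i-1}+z(C,y,t,x,\{1\},\{0\})$, which has bounds $(a^{(i)},b^{(i)})$ when
$\xi_C=y$ and $\eta_{C,y}=t$.

Next, working from the base to the apex, we build gates $H_{v,x}$ with bounds
$(a,\,b-1)$. If $v$ is in the base, apply selection to ${\rm Base}(v)$,
using~(\ref{e:strict}) with all $h$ digits. Otherwise, for each $x',x''\in[m]$
and $i,i'\in[h]$, impose the conditions
$$
x_{v'}=x',\quad a_{v'}[i]=0,\quad b_{v',x'}[i]=1,\qquad
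x_{v''}=x'',\quad a_{v''}[i']=0,\quad b_{v'',x''}[i']=1,
$$
and apply selection to $C={\rm Step}(v,i,i')$. For its strict tests again
use~(\ref{e:strict}) with all $h$ digits. For its test $t$ at $v'$ use
$2^hz(C,y,t,x',\{0\},\{1\})-1$. This gate equals $2^h-1\ge a$ on the rows in
question and $-1\le b-1$ on the columns in question. Treat the test at $v''$ in
the same way. We obtain gates with bounds $(a,\,b-1)$ under the displayed
conditions. Elimination of $v''$ and then of $v'$, with $G=G_h$, removes these
conditions and yields $H_{v,x}$.

Finally, let $t$ be the only test of ${\rm Apex}(i)$, and put
$J_{x,i}=\max_yz({\rm Apex}(i),y,t,x,\{0\},\{1\})-1$. Elimination of $o$, with
$p=q=0$ and $G=0$, gives a gate $H$ with bounds $(0,-1)$ and no conditions. The
output is $\min(1,\max(0,H+1))$.

The circuit has polynomial size. We truncate each $G_i$ and each $H_{v,x}$ to
the interval $[-1,2^h]$ as soon as it is built. This preserves their bounds,
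and it ensures that every node carries an integer of absolute value $2^{O(h)}$
on every input.
\end{proof}

Let $f_h$ be the function computed by this circuit. It is monotone, and it can
be evaluated in polynomial time.

For the lower bound we need two facts about large sets. Let
$X\subseteq\Sigma^{\cal E}$, where $\Sigma$ and ${\cal E}$ are finite. A partial
assignment $\rho$ is a \emph{core} of $X$ if there is a nonempty
$X'\subseteq X$ such that
\begin{itemize}
\item every member of $X'$ extends $\rho$, and
\item for every partial assignment $\sigma$ whose domain is disjoint from
$\dom\rho$, at most a fraction $(h/|\Sigma|)^{|\sigma|}$ of $X'$ extends
$\sigma$.
\end{itemize}
We say that $X'$ \emph{supports} the core. Note that the empty assignment is a
core of every set of density at least $1/2$.

\begin{fact}\label{f:core}
The members of $X$ that extend no core of $X$ of size at most $r$ form a set of
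density at most $h^{-r}$ in $\Sigma^{\cal E}$.
\end{fact}

\begin{proof}
Call this set $X_0$, and suppose that it is nonempty. Choose $\rho$ of maximum
size such that at least a fraction $(h/|\Sigma|)^{|\rho|}$ of $X_0$ extends
$\rho$. (The empty assignment qualifies.) By maximality, the members of $X_0$
that extend $\rho$ support $\rho$ as a core of $X$. Hence $|\rho|>r$. The claim
follows from
$|X_0|\,(h/|\Sigma|)^{|\rho|}\le|\Sigma|^{|{\cal E}|-|\rho|}$.
\end{proof}

The second fact is a many-valued version of the hitting property of spread
families used in~\cite{lmmpz}. Consider tables with cells
$(k,x)\in{\cal E}\times[m]$, where cell $(k,x)$ holds a letter of a finite
alphabet $\Gamma_k$. A \emph{pattern} $\pi$ gives a pair
$\pi_k=(x_k,\gamma_k)\in[m]\times\Gamma_k$ for each $k\in{\cal E}$. A table
\emph{matches} $\pi$ if it holds $\gamma_k$ in cell $(k,x_k)$ for every $k$.

\begin{fact}\label{f:hit}
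Let $|{\cal E}|\le h^5$. Let $\pi$ be a random pattern such that, for every
$J\subseteq{\cal E}$, the restriction $\pi_J$ takes each value with probability
at most $\prod_{k\in J}h^3/(m|\Gamma_k|)$. Then every set of tables of density
at least $\delta/8$ contains a table that matches some possible value of $\pi$.
\end{fact}

\begin{proof}
Choose a table uniformly at random, and give each cell one of $T=h^4$ colors,
uniformly and independently. For a color $c$ put
$$
Z_c={\rm E}_\pi\prod_{k\in{\cal E}}T|\Gamma_k|\cdot
[\mbox{cell $(k,x_k)$ has color $c$ and holds $\gamma_k$}].
$$
Then ${\rm E}Z_c=1$. Expand $Z_c^2$ using independent copies $\pi$ and $\pi'$.
For fixed $\pi$ and $\pi'$ the expectation factors over $k$. The factor is
$T|\Gamma_k|$ if $\pi_k=\pi'_k$, and is at most $1$ otherwise. Thus
$$
{\rm E}Z_c^2\le\sum_{J\subseteq{\cal E}}\Pr[\pi_J=\pi'_J]\prod_{k\in J}T|\Gamma_k|
\le(1+h^3T/m)^{|{\cal E}|}<3,
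$$
and so $\Pr[Z_c>0]\ge1/3$ by the Cauchy--Schwarz inequality.

Fix a coloring under which the probabilities of the $T$ events $Z_c>0$ sum to at
least $T/3$. These events now depend on disjoint sets of cells, so they are
independent. Each of them implies a match. Hence the tables that match no
possible value of $\pi$ have density at most $\exp(-h^4/3)<\delta/8$.
\end{proof}

We will also apply Fact~\ref{f:hit} to tables that have further cells, outside
${\cal E}\times[m]$. This is legitimate because projecting those cells away
cannot decrease density.

We next isolate the property of Boolean circuits that we use. Let
$g_1,\ldots,g_S$ be Boolean functions of our variables. Call this sequence
\emph{thick} if each $g_k$ either is a variable or satisfies the following
condition:
\begin{quote}
For every nonempty set $X$ of rows accepted by $g_k$ and every nonempty set $Y$
of columns rejected by $g_k$, there is a $k'<k$ such that $g_{k'}$ accepts at
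least one eighth of $X$ and rejects at least one eighth of $Y$.
\end{quote}
The nodes of a monotone Boolean circuit, in topological order, form a thick
sequence. Indeed, both inputs of an OR gate reject all of $Y$, and one of them
accepts at least half of $X$. The case of an AND gate is symmetric, and for a
constant the condition is vacuous.

A \emph{locating list} is a sequence of rectangles in $U\times W$, each labeled
with a set of constraints. We require that every pair $(u,w)$ lie in some
rectangle, and that it violate at least one constraint in the label of the
\emph{first} rectangle that contains it.

\begin{lemma}\label{l:list}
Suppose $g_1,\ldots,g_S$ is thick, $S\le2^{h/100}$, and $g_S$ accepts all rows
and rejects all columns. Then there is a locating list of length at most
$2^{h/2}$ whose labels have size at most $h/4$.
\end{lemma}

\begin{proof}
Put $r=\lceil h/(100\log h)\rceil+1$. In this proof $\rho$ ranges over partial
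assignments from $\calc$ to $[m]$ of size at most $r$, and $\tau$ ranges over
choices of one test $\tau_C$ of each $C\in\dom\rho$.

For each fixed $u$, we discard strings $\xi$ in stages $k=1,\ldots,S$. Let
$X_k^u$ be the set of those $\xi$ that were not discarded before stage $k$ and
for which $g_k$ accepts $(u,\xi)$. At stage $k$ we discard the members of
$X_k^u$ that extend no core of $X_k^u$ of size at most $r$. By
Fact~\ref{f:core}, the total density discarded is at most $Sh^{-r}<1/2$.

For each fixed $w$, we likewise discard tables $\eta$. Let $Y_k^w(\rho,\tau)$ be
the set of those $\eta$ that were not discarded before stage $k$, for which
$g_k$ rejects $(w,\eta)$, and that satisfy $\eta_{C,\rho(C)}=\tau_C$ for all
$C\in\dom\rho$. At stage $k$ we discard each of these sets that has density less
than $\delta$. The total density discarded is at most $Sh^{20r}\delta<1/2$.
Define the rectangle
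$$
R(k,\rho,\tau)=\{u\mid\rho\mbox{ is a core of }X_k^u\}\times
\{w\mid Y_k^w(\rho,\tau)\mbox{ has density at least }\delta\}.
$$

A \emph{witness} for a constraint $C$ is a tuple $(t,x,\alpha,\beta)$, where
$x\in[m]$ and $t$ is a test of $C$ that is true on the digits
$(\alpha,\beta)$. If $t$ concerns digit $i$ at vertex $v$, the witness
\emph{holds} at $(u,w)$ when $x_v=x$, $a_v[i]=\alpha$, and $b_{v,x}[i]=\beta$.
The pairs at which it holds form a rectangle.

The list has one entry for each triple $(k,\rho,\omega)$, where $\omega$ gives
witnesses for some of the constraints in $\dom\rho$. The rectangle of this entry
consists of the pairs at which all witnesses of $\omega$ hold and that belong to
$R(k,\rho,\tau)$ for \emph{every} $\tau$ that agrees with the tests named in
$\omega$. Its label is $\dom\rho$. We order the entries by increasing $k$,
breaking ties arbitrarily. The labels have size at most $r\le h/4$, and the
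number of entries is at most
$$
S\bigl(1+h^5m(1+4(h+2)m)\bigr)^r\le Sh^{32r}\le h^{64}2^{33h/100}\le2^{h/2}.
$$
Since less than half of either space is discarded, the entry
$(S,\emptyset,\emptyset)$ contains every pair.

Let $(k,\rho,\omega)$ be the first entry that contains $(u,w)$, and put
$I=\dom\rho$. Suppose, for a contradiction, that $(u,w)$ satisfies every
constraint in $I$. Then we can choose a $\tau$ that agrees with $\omega$ and
consists of tests that are true at $(u,w)$. We have $(u,w)\in R(k,\rho,\tau)$.
Let $X\subseteq X_k^u$ support the core $\rho$, and let $Y=Y_k^w(\rho,\tau)$.

\medskip\noindent{\bf Case 1:} $g_k$ is a variable $z(C,y,t,x,E,F)$.

Every $\xi\in X$ has $\xi_C=y$. Since $h/m<1$, this forces $C\in I$ and
$\rho(C)=y$. Every $\eta\in Y$ has $\eta_{C,y}=t$, and so $\tau_C=t$. Let $t$
concern digit $i$ at vertex $v$. The definition of the variable gives $x_v=x$,
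$a_v[i]\in E$, and $b_{v,x}[i]\in F$. Thus $t$ is false at $(u,w)$, contrary to
the choice of $\tau$.

\medskip\noindent{\bf Case 2:} $g_k$ is not a variable.

By thickness there are $k'<k$, $X'\subseteq X$, and $Y'\subseteq Y$, with
$|X'|\ge|X|/8$ and $|Y'|\ge|Y|/8$, such that $g_{k'}$ accepts
$\{u\}\times X'$ and rejects $\{w\}\times Y'$. We claim that some $\xi\in X'$
has the following property:
\begin{equation}\label{e:range}
\mbox{as $\eta$ ranges over $Y'$, the tuple $(\eta_{C,\xi_C})_{C\notin I}$
takes every possible value.}
\end{equation}
If not, choose for each $\xi\in X'$ a tuple $(t_C(\xi))_{C\notin I}$ that is
missed. For uniform $\xi\in X'$, consider the pattern
$(\xi_C,t_C(\xi))_{C\notin I}$. Its restriction to a nonempty set $J$ takes each
value with probability at most $8(h/m)^{|J|}$. Since $8h(h+2)\le h^3$,
Fact~\ref{f:hit} applies, and some $\eta\in Y'$ matches one of these patterns.
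This is absurd, so the claim holds.

Fix $\xi$ as in~(\ref{e:range}). It was not discarded before stage $k$. So it
belongs to $X_{k'}^u$ and extends a core $\rho'$ of $X_{k'}^u$ of size at most
$r$. For each $C\in I\cap\dom\rho'$, let $\omega'$ give the witness with test
$\tau_C$ that holds at $(u,w)$.

Let $\tau'$ be any choice of tests on $\dom\rho'$ that agrees with $\omega'$.
There is an $\eta\in Y'$ with $\eta_{C,\rho'(C)}=\tau'_C$ for all
$C\in\dom\rho'$. For the constraints outside $I$ this follows
from~(\ref{e:range}). For those in $I$ it holds for every $\eta\in Y$, because
$\rho'(C)=\xi_C=\rho(C)$. This $\eta$ belongs to $Y_{k'}^w(\rho',\tau')$ and
survived stage $k'$, so that set has density at least $\delta$. Hence
$(u,w)\in R(k',\rho',\tau')$. It follows that the earlier entry
$(k',\rho',\omega')$ contains $(u,w)$, a contradiction.
\end{proof}

The next lemma is the point at which Boolean and real circuits part company.

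\begin{lemma}\label{l:long}
There is no locating list of length at most $2^{h/2}$ whose labels have size at
most $h/4$.
\end{lemma}

\begin{proof}
Suppose there is such a list, with rectangles $A_\ell\times B_\ell$. Put
$r=\lfloor h/4\rfloor$. Let $Q_\ell$ be the set of vertices $v$ such that the
$\ell$th label contains ${\rm Base}(v)$ or some ${\rm Step}(v,i,i')$. Thus
$|Q_\ell|\le r$. For nonempty $D\subseteq V$, write $u'<_Du$ if $u'$ is obtained
from $u$ by strictly decreasing $a_v$ for every $v\in D$ and changing nothing
else.

We discard members of $U$ and $W$ in stages $\ell=1,2,\ldots$. Let
$\widetilde A_\ell$ and $\widetilde B_\ell$ be the parts of $A_\ell$ and
$B_\ell$ that were not discarded before stage $\ell$. Let $A_\ell^*$ consist of
the members of $\widetilde A_\ell$ that extend a core of $\widetilde A_\ell$ of
size at most $r$. Here each pair $(x_v,a_v)$ counts as a single letter. At stage
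$\ell$ we discard
\begin{itemize}
\item[(a)] the members of $\widetilde A_\ell\setminus A_\ell^*$;
\item[(b)] each $u\in A_\ell^*$ for which there is a nonempty
$D\subseteq Q_\ell$ such that no $u'\in A_\ell^*$ satisfies $u'<_Du$;
\item[(c)] each set of density less than $\delta$ that is obtained from
$\widetilde B_\ell$ by prescribing the contents of at most $r$ cells.
\end{itemize}
By Fact~\ref{f:core}, rule~(a) costs density at most $h^{-r}$. For rule~(b), fix
$D$ and partition $U$ into maximal chains, where a step along a chain adds $1$
to $a_v$ for all $v\in D$. The first member of a chain has $a_v=0$ for some
$v\in D$, so there are at most $|U|\,r/(2^h-1)$ chains. Each chain loses at most
one member on account of $D$. Thus rule~(b) costs density at most
$r2^r/(2^h-1)$. Rule~(c) costs density at most $2^{O(h^2)}\delta$. There are at
most $2^{h/2}$ stages, so in all we discard less than half of $U$ and less than
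half of $W$.

We will use the following consequence of Fact~\ref{f:hit}.

\medskip\noindent{\bf Claim.}
Let $\rho$ be a core of $A\subseteq U$, let $B\subseteq W$ have density at least
$\delta$, and let $Z\subseteq V$. Then there are $u\in A$ extending $\rho$ and
$w\in B$ such that, for every $v\notin\dom\rho$, we have $b_v=a_v$ if $v\in Z$
and $b_v=a_v+1$ if $v\notin Z$.

\medskip
To prove this, draw $u$ uniformly from a set that supports $\rho$, and use the
pattern $(x_v,\,a_v+[v\notin Z])_{v\notin\dom\rho}$. Its letters are legal table
entries, as $a_v\le2^h-2$. It meets the hypothesis of Fact~\ref{f:hit}, as
$h/(m(2^h-1))\le h^3/(m2^h)$.

Call a pair $(u,w)$ \emph{tight} if $a_v\le b_v$ for all $v$, with equality at
every vertex of some path that leads from the apex, through successive children,
to the base. A tight pair satisfies all Order and Apex constraints. By the Claim
with $\rho=\emptyset$ and $Z=V$, there is a tight pair neither member of which
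is ever discarded. This pair lies in some rectangle of the list. So there is a
least $\ell$ such that $A_\ell\times B_\ell$ contains a tight pair $(u,w)$
neither member of which is discarded in stages $1,\ldots,\ell$.

It suffices to find a tight pair in $\widetilde A_\ell\times\widetilde B_\ell$
that satisfies every constraint in the $\ell$th label. The first rectangle that
contains such a pair must have index less than $\ell$, and this contradicts the
choice of $\ell$.

Let $v_0=o,v_1,\ldots,v_h$ be a path of equalities for $(u,w)$. Let $j$ be the
largest index with $v_j\notin Q_\ell$. Then $j\ge h-r>2r$. Put
$D=Q_\ell\setminus\{v_0,\ldots,v_j\}$. Since $u$ survived rules~(a) and~(b), it
lies in $A_\ell^*$ and there is a $u'\in A_\ell^*$ with $u'<_Du$. (If $D$ is
empty, take $u'=u$.) The pair $(u',w)$ has $a_v\le b_v$ everywhere, with
equality at $v_0,\ldots,v_j$ and strict inequality on $D$.

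Let $\rho$ be a core of $\widetilde A_\ell$, of size at most $r$, that $u'$
extends, and put $I=\dom\rho$. Let $B$ consist of the tables in
$\widetilde B_\ell$ that agree with $w$ in the cells $(v,x_v)$, $v\in I$, to
which $u'$ points. Since $w$ survived rule~(c), $B$ has density at least
$\delta$.

For each $i<j$, form a \emph{ray} that starts at the child of $v_i$ other than
$v_{i+1}$ and continues in the same direction to the base. Thus if $v_i=(p,s)$
and $v_{i+1}=(p+1,s)$, the ray is $(p,s+1),(p,s+2),\ldots,(p,h-p)$. The other
case is symmetric. These $j$ rays are pairwise disjoint. Two rays in the same
direction have different values of their fixed coordinate. A ray leaving $(p,s)$
with fixed first coordinate could meet a ray leaving $(\bar p,\bar s)$ with
fixed second coordinate only if $p>\bar p$ and $s<\bar s$, which is impossible
for two vertices of one path. Since $|I\cup D|\le2r<j$, some ray avoids
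$I\cup D$. Let $Z$ consist of this ray together with $v_0,\ldots,v_j$.

Apply the Claim to $\rho$, $\widetilde A_\ell$, $B$, and $Z$. At the vertices of
$I$, the resulting pair has the same numbers $a_v$ and $b_v$ as $(u',w)$. It
therefore has $a_v\le b_v$ everywhere, equality on all of $Z$, and strict
inequality on all of $D$. In particular it is tight, and so it satisfies the
Order and Apex constraints.

It remains to check the Base and Step constraints of each $v\in Q_\ell$. If
$v\in D$, then $a_v<b_v$, and so one of the strict tests at $v$ is true.
Otherwise $v=v_i$ for some $i<j$. Then $v$ is not in the base, and equality at
its child $v_{i+1}$ satisfies all Step constraints of $v$. Thus the entire label
is satisfied, as required.
\end{proof}

The main theorem of this section now follows.

\begin{theorem}\label{t:main}
The monotone functions $f_h$ are computable in polynomial time and have monotone
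real circuits of size $h^{O(1)}$ on $O(h)$-bit integers. Their monotone Boolean
circuit complexity is $2^{\Theta(h)}$. In terms of the number $n$ of variables,
this is $2^{\Omega(n^{1/31})}$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemmas~\ref{l:upper} and~\ref{l:unary}. A monotone
Boolean circuit for $f_h$ yields a thick sequence whose last member accepts all
rows and rejects all columns. By Lemmas~\ref{l:list} and~\ref{l:long}, every
such sequence has length greater than $2^{h/100}$.
\end{proof}

It is worth seeing why this proof cannot apply to real gates. A Boolean gate
exceeds its value on a column exactly on a rectangle of row--column pairs. For a
real gate, the set of rows on which it does so varies with the column. The set
$\{(u,w)\mid a_v\ge b_{v,x}\}$ is a typical example. Each $w$ has its own least
admissible $a_v$, so the analogue of rule~(b) would discard everything. In a
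rectangle all columns share the same minimal rows, and there are few of these.

Lemma~\ref{l:unary} and Theorem~\ref{t:main} also show that the precision of a
real circuit can be essential, up to a constant factor in the number of bits.

\begin{corollary}\label{c:precision}
There are constants $c,c'>0$ such that $f_h$ has monotone real circuits of size
$h^{O(1)}$ in which each node takes at most $2^{c'h}$ values, but requires size
$2^{\Omega(h)}$ if each node may take at most $2^{ch}$ values.
\end{corollary}

\section{General Case}\label{s:general}

So far our Boolean circuits have had only AND and OR gates. Does the separation
survive if we give them all slice functions, which are the source of
Rosenbloom's separation? Does it survive if we also give them negations? And
could the real circuits be replaced by formulas? We will see that the first two
answers are yes, and that for an exponential separation from slice circuits the
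third is no.

The only property of the gates used in Section~\ref{s:main} was thickness. This
lets us settle the first question quickly.

\begin{theorem}\label{t:slice}
Every slice circuit for $f_h$ has size $2^{\Omega(h)}$.
\end{theorem}

\begin{proof}
Consider a slice gate $g$ with threshold $\theta$ and fan-in $s\ge1$. There are
$O(s)$ parity functions $\chi_1,\chi_2,\ldots$ on $\{0,1\}^s$ such that any two
distinct strings are distinguished by at least a quarter of them. (Random
parities work, by the Chernoff bound and a union bound over the nonzero
differences.) For each $i$ and each $\beta\in\{0,1\}$, let $g_{i,\beta}$ be the
slice function with threshold $\theta$ that accepts a string of weight $\theta$
exactly when $\chi_i$ has value $\beta$ on it. By Berkowitz's theorem,
$g_{i,\beta}$ has a monotone Boolean circuit of size $s^{O(1)}$. Insert all of
these circuits just before $g$, feeding them the same wires as $g$.

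Let $X$ be a nonempty set of rows accepted by $g$, and let $Y$ be a nonempty set
of columns rejected by $g$. The string entering $g$ has weight at least $\theta$
on $X$ and weight at most $\theta$ on $Y$, and no string occurs on both sides.
So some $\chi_i$ distinguishes at least a quarter of the pairs in $X\times Y$.
For some $\beta$, then, at least an eighth of the pairs have $\chi_i=\beta$ on
the row and $\chi_i\ne\beta$ on the column. Hence $g_{i,\beta}$ accepts at least
an eighth of $X$ and rejects at least an eighth of $Y$.

Doing this at every gate turns a slice circuit of size $S$ into a thick sequence
of length $S^{O(1)}$. Now apply Lemmas~\ref{l:list} and~\ref{l:long}.
\end{proof}

To handle negations, we count the mind changes of the NOT gates along an
ascending chain of inputs. The count goes back to Markov~\cite{mar}, and the
dichotomy in the proof is modeled on Kadin's easy--hard argument~\cite{kad}.
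Jukna~\cite{juk} used disjoint copies of a function in this way to treat
multi-output functions. For single-output functions, Karde\c{s}~\cite{kar}
recently gave a transfer from monotone to negation-limited lower bounds by means
of recursive majority, and Sheshadri~\cite{she} obtained a sharper bound on the
number of negations. We do not improve on their negation budgets. We need only a
transfer that allows slice gates and preserves small real circuits.

\begin{lemma}\label{l:neg}
Let $f$ be a nonconstant monotone function, and let $F$ be the OR of $k$ copies
of $f$ on disjoint blocks of variables. Suppose $F$ has a circuit of size $S$
consisting of slice gates and $q\le\log k$ NOT gates. Then $f$ has a slice
circuit of size $O(S)$.
\end{lemma}

\begin{proof}
Order the NOT gates topologically. The \emph{state} of an input is the string of
the $q$ bits that enter them. Suppose $z\le z'$ have different states. At the
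first position where the states differ, the outputs of all earlier NOT gates
agree. So by monotonicity this bit is $0$ for $z$ and $1$ for $z'$. Thus every
change of state along an ascending chain is a lexicographic increase.

We try to build a chain $z^0\le z^1\le\cdots\le z^k$ with distinct states, such
that $F(z^i)=0$ and $z^i$ is zero outside the first $i$ blocks. Let $z^0=0$.
Given $z^{i-1}$, fix all blocks other than the $i$th as in $z^{i-1}$, and replace
the output of each NOT gate by its value on $z^{i-1}$. In the resulting circuit,
take the OR of the output and of all wires that entered a NOT gate with value
$0$ on $z^{i-1}$. This gives a slice circuit $G$, of size $O(S)$, on block $i$.

Place a string $y$ in block $i$ of $z^{i-1}$. If the state of the original
circuit does not change, then $G(y)=f(y)$. If it does change, then the first
changed bit is computed correctly in the modified circuit, and so $G(y)=1$.
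Hence either $G$ computes $f$, and we are done, or some $y$ with $f(y)=0$
changes the state, and we use it to define $z^i$. The latter cannot happen $k$
times, as there are only $2^q\le k$ states.
\end{proof}

\begin{theorem}\label{t:general}
For every $0<\epsilon<1$ there is a monotone function in {\rm P} that has
polynomial-size monotone real circuits, but for which every circuit with
arbitrary slice gates and at most $(1-\epsilon)\log n$ NOT gates has size
$2^{n^{\Omega(1)}}$. There is also such a function that requires size
$n^{\Omega(\log n)}$ with $\log n-O(\log\log n)$ NOT gates.
\end{theorem}

\begin{proof}
Take the OR of $k=\lfloor n/n_h\rfloor$ disjoint copies of $f_h$, ignoring any
remaining variables. Lemma~\ref{l:upper} gives the upper bounds. By
Lemma~\ref{l:neg} and Theorem~\ref{t:slice}, circuits with at most $\log k$ NOT
gates need size $2^{\Omega(h)}$. For the first statement let
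$h=\lfloor n^{\epsilon/32}\rfloor$, so that $k\ge n^{1-\epsilon}$ for large $n$.
For the second let $h=\lceil\log^2n\rceil$.
\end{proof}

We turn to the third question. Up to a quasipolynomial overhead, slice functions
do account for the whole power of monotone real formulas.

\begin{theorem}\label{t:formula}
If a function $f$ of $n\ge2$ variables has a monotone real formula with $s\ge2$
leaves, then it has a slice circuit of size $n^{O(\log s)}$.
\end{theorem}

\begin{proof}
Assume that $f$ is not constant, and let $X=f^{-1}(1)$ and $Y=f^{-1}(0)$. We
first recall Kraj\'{\i}\v{c}ek's game~\cite{kra}. Given $(x,y)\in X\times Y$, we
can find an $i$ with $x_i=1$ and $y_i=0$ by asking $O(\log s)$ questions of the
form ``is $\phi(x)>\phi(y)$?'' about subformulas $\phi$. To do so, maintain a
current subformula for which the answer is yes, starting with the whole formula.
Call a leaf of it \emph{live} if it lies in no subformula for which we have
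received the answer no. By monotonicity, some live leaf is larger on $x$ than on
$y$. While there are several live leaves, ask about a subformula that contains
between one third and two thirds of them, and make it current if the answer is
yes. This defines a decision tree of depth $O(\log s)$.

For a string $\lambda$, let $\widehat\lambda$ be $\lambda$ followed by its
bitwise complement. The weight of $\widehat\lambda$ depends only on the length of
$\lambda$. So a single slice gate computes from $\widehat\lambda$ any desired
Boolean function of $\lambda$.

\medskip\noindent{\bf Claim.}
Let $\nu$ be a node of the tree whose subtree has depth at most $d$. Let
$A\subseteq X$, $B\subseteq Y$, and $\lambda:\{0,1\}^n\to\{0,1\}^\ell$ be such
that every $(x,y)\in A\times B$ with $\lambda(x)=\lambda(y)$ reaches $\nu$. Then
some slice circuit accepts $(x,\widehat{\lambda(x)})$ for all $x\in A$ and
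rejects $(y,\widehat{\lambda(y)})$ for all $y\in B$. It has at most $4(2n+1)^d$
gates, each of fan-in at most $2(\ell+dn)+2$.

\medskip
We use induction on $d$. If $\nu$ is a leaf that names the variable $z_i$, take
$$[\lambda\notin\lambda(B)]\ \vee\ \bigl([\lambda\in\lambda(A)]\wedge z_i\bigr).$$
Otherwise, let $\nu$ ask about $\phi$. Sort $\{0,1\}^n$ by the value of $\phi$,
putting members of $X$ before members of $Y$ in case of ties. Each point now has
its own $n$-bit rank. For $(x,y)\in X\times Y$, we have $\phi(x)>\phi(y)$ exactly
when $x$ has the larger rank. Let $\lambda_i$ be $\lambda$ followed by the $i$
most significant bits of the rank.

For $i=0,\ldots,n$, we build wires that are coordinatewise at least
$\widehat{\lambda_i}$ on $A$ and at most $\widehat{\lambda_i}$ on $B$. For $i=0$
they are given. For $i\ge1$ and $\beta\in\{0,1\}$, let $A'$ consist of the
members of $A$ whose $i$th rank bit is $\beta$, and let $B'$ consist of the
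members of $B$ whose $i$th rank bit is not $\beta$. All pairs in $A'\times B'$
that agree in $\lambda_{i-1}$ reach the same child of $\nu$. Take the circuit
that the induction hypothesis gives for this child, $A'$, $B'$, and
$\lambda_{i-1}$, and feed it the wires already built. By monotonicity it outputs
$1$ on $A'$ and $0$ on $B'$. This is exactly what is required of the wire for
``the $i$th rank bit is $\beta$.''

Since $\lambda_n$ is injective, one last slice gate, for
$[\lambda_n\in\lambda_n(A)]$, accepts $A$ and rejects $B$. We have used at most
$2n\cdot4(2n+1)^{d-1}+1\le4(2n+1)^d$ gates, which proves the Claim. The theorem
is the case in which $\nu$ is the root, $A=X$, $B=Y$, and $\ell=0$.
\end{proof}

We close by noting what these results leave open. We made no attempt to optimize
the exponent $1/31$, and we do not know an explicit function for which the gap is
$2^{\Omega(n)}$, as it is in Rosenbloom's counting argument. Nor do we know
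whether the simulation in Theorem~\ref{t:formula} can be made polynomial.

\end{document}
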